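\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rset}{\mathbb R}
\newcommand{\Sset}{\mathbb S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\svec}{svec}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prd}{Procedure}
\newtheorem{rem}{Remark}

\begin{document}
\title[Exact Robustness Margins of Value Iteration]{Exact Robustness Margins of Value Iteration for Stochastic LQR}
\author{Claude}
\date{Autonomous unpublished manuscript}

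\begin{abstract}
Value iteration (VI) can learn a linear quadratic regulator without an initial stabilizing gain, but updates computed from data are inexact. Cui, Jiang, Kolm and Macqueron proved that inexact VI is input-to-state stable (ISS) if the state weight $S$ is positive definite and the errors are smaller than $\lambda_{\min}(S)$. We determine exactly when ISS holds. First, for a general and possibly indefinite cost, we give a necessary and sufficient condition for small-disturbance ISS, the exact error margin, and the least possible gain. The margin is the value of a semidefinite program. Below it, each error is forgotten at the nominal rate; above it, the iteration can break down in finitely many steps. For $S\succeq0$, the condition reduces to stabilizability and detectability. Second, for errors proportional to the current value matrix that preserve positive semidefiniteness, the exact margin is $1/\norm{P^\circ}$, where $P^\circ$ solves the Riccati equation with identity weights. Third, we prove that least-squares VI with a clipping step attains excess cost $O(1/T)$ from $T$ samples, with high probability, simultaneously for all initial value matrices, and without a persistent excitation assumption.
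\end{abstract}
\maketitle

\section{Introduction}
The linear quadratic regulator (LQR) is the basic test case for reinforcement learning with continuous states and actions. Among the methods for solving it, value iteration (VI) has the advantage that it needs no stabilizing gain to start. If the model is unknown, however, every update carries an estimation error. A designer then needs to know how large these errors may be and how much accuracy they cost.

Exact VI is well understood. Hager and Horowitz \cite{HH} proved geometric convergence from every positive semidefinite initial matrix under stabilizability and detectability. Del Moral and Horton \cite{DH} obtained an explicit formula and uniform estimates for controllable and observable systems.

For inexact VI, the available conditions are sufficient ones. Bian and Jiang \cite{BJ} study the continuous-time problem. In discrete time, Song, Wu and Iannelli \cite{SWI} prove input-to-state stability (ISS) with respect to model errors for initial matrices near the optimum; see also \cite{LXK}. The closest work, and the strongest global result known to us, is that of Cui, Jiang, Kolm and Macqueron \cite{CJKM}. For a state weight $S\succ0$, their Theorem~3 gives ISS when the additive errors in the value matrix are smaller than $\lambda_{\min}(S)$. For errors in the Hamiltonian, their Proposition~4 gives a threshold that depends on the initial matrix. Their Theorem~4 deduces that a least-squares algorithm, R-LSVI, is consistent under persistent excitation, without a rate. In neighboring problems, explicit bounds are known for inexact policy iteration \cite{KTR,RSB}, with lower bounds of matching order in \cite{RSB}, and for small constant perturbations of the algebraic Riccati equation \cite{MTR,NBS}.

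In this article, we replace the sufficient conditions by exact ones. We identify the error margin of VI as the least ratio of cost to energy among trajectories that start at the origin. It equals the threshold $\lambda_{\min}(S)$ of \cite{CJKM} only when an eigenvector of $S$ for that eigenvalue is also a nondecaying mode of the open-loop system. Otherwise it is strictly larger, by a factor that can be arbitrarily large, and it can be positive when $S$ is singular or indefinite. We also find the optimal gain, the exact margin for relative errors, and a finite-sample guarantee for least-squares VI.

Our tools come from indefinite linear quadratic theory. The links between positivity of a quadratic functional, solvability of Riccati equations, and linear matrix inequalities are classical \cite{Wil,HSK}. So is finite escape for sign-indefinite Riccati equations with constant coefficients \cite{BCD}. The variational reading of a perturbed Riccati equation is used in \cite{BJ}, and the comparison with constant extreme errors is used in \cite{CJKM}. Our contribution is the set of sharp estimates and converses for arbitrary error sequences, together with their statistical consequences. We include proofs of the Riccati facts that we need.

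Section~\ref{sec:prelim} formulates the problem and summarizes the results. Section~\ref{sec:alg} describes the data-driven algorithm. Section~\ref{sec:analysis} states the theorems, and Section~\ref{sec:examples} evaluates the margins in examples. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\smallskip
\noindent\textit{Notation:} $\Sset^n$ and $\Sset^n_+$ are the symmetric and the positive semidefinite $n\times n$ matrices. For vectors, $|x|$ is the Euclidean norm, $|x|_\infty$ is the maximum norm, and $|x|_Y^2=x^\top Yx$. For matrices, $\norm{\cdot}$ is the spectral norm and $\rho(\cdot)$ is the spectral radius. For a sequence of matrices, $\norm{D}_\infty=\sup_i\norm{D_i}$. Square roots are symmetric. The matrix $[Y]_+$ is obtained from a symmetric $Y$ by setting its negative eigenvalues to zero. The vector $\svec(Y)$ lists the upper triangle of $Y$ with off-diagonal entries multiplied by $\sqrt2$. In proofs, $c$ denotes a positive constant that may change from line to line.

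\section{Preliminaries and Problem Formulation}\label{sec:prelim}

\subsection{The Stochastic LQR Problem}
Consider
\[
x_{t+1}=Ax_t+Bu_t+C\nu_{t+1},\qquad x_t\in\Rset^n,\quad u_t\in\Rset^m,
\]
where $B\ne0$ and the $\nu_t$ are independent standard Gaussian vectors. Put $l=n+m$, $F=[A\ \ B]$ and $y_t=(x_t,u_t)\in\Rset^l$. The stage cost is $y_t^\top My_t$, where $M\in\Sset^l$ and $R\triangleq[M]_{uu}\succ0$. We call the cost \emph{standard} if $M=\diag(S,R)$ with $S\succeq0$. For a stabilizing feedback $u=-Kx$, let $x^\top P_Kx$ be the total noise-free cost from $x$. The average cost in the presence of noise is then $J(K)=\Tr(C^\top P_KC)$.

As in \cite{CJKM}, define the Hamiltonian and the Schur complement
\[
\cQ(P)\triangleq M+F^\top PF,\qquad
\cH(Q)\triangleq[Q]_{xx}-[Q]_{ux}^\top[Q]_{uu}^{-1}[Q]_{ux}.
\]
If $[Q]_{uu}\succ0$, then $x^\top\cH(Q)x=\min_u y^\top Qy$. The minimizer is $u=-Kx$, where $K=[Q]_{uu}^{-1}[Q]_{ux}$ is the \emph{greedy gain} of $Q$.

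\subsection{Inexact Value Iteration and Input-to-State Stability}

\begin{prd}[Inexact Value Iteration]\label{prd:vi}
Given $\hat P_0\in\Sset^n$ and errors $D_i\in\Sset^l$, set
\[
\hat Q_i=\cQ(\hat P_i)+D_i,\qquad \hat P_{i+1}=\cH(\hat Q_i),\qquad i=0,1,\dots
\]
\end{prd}

We call $[\hat Q_i]_{uu}$ the $i$th \emph{pivot} and write $\hat K_i$ for the greedy gain of $\hat Q_i$. A run is \emph{well posed} if all its pivots are positive definite, that is, if each Bellman minimization has a unique solution. We treat two types of error together, indexed by $\omega\in\{0,1\}$.
\begin{itemize}
\item \emph{Value errors} ($\omega=0$) have the form $D_i=\diag(\Delta_i,0)$. Then $\hat P_{i+1}=\cH(\cQ(\hat P_i))+\Delta_i$, as in \cite[Theorem~3]{CJKM}.
\item \emph{Hamiltonian errors} ($\omega=1$) are arbitrary elements of $\Sset^l$, as in \cite[Proposition~4]{CJKM}.
\end{itemize}
In both cases $D_i=W_\omega D_iW_\omega$, where $W_\omega\triangleq\diag(I_n,\omega I_m)$.

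Recall that $\gamma:\Rset_+\to\Rset_+$ is of class $\mathcal K$ if it is continuous, strictly increasing and zero at zero. A function $\beta(r,i)$ is of class $\mathcal{KL}$ if it is of class $\mathcal K$ in $r$ and decreases to zero in $i$. The next definition follows \cite{Son,PJ,CJKM}.

\begin{defn}
Inexact VI is \emph{ISS at level $\delta>0$} on a set $\mathcal P\subset\Sset^n$ if there are $P^*\in\Sset^n$, $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that every run with $\hat P_0\in\mathcal P$ and $\norm D_\infty\le\delta$ is well posed and satisfies
\begin{equation}\label{eq:iss}
\norm{\hat P_i-P^*}\le\beta(\norm{\hat P_0-P^*},i)+\gamma(\norm D_\infty),\qquad i\ge0.
\end{equation}
The \emph{ISS margin} on $\mathcal P$ is the supremum of these levels. Inexact VI is \emph{small-disturbance ISS} if it is ISS at some level on $\Sset^n_+$.
\end{defn}

\subsection{Problem Formulation}
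Our aim is to compute the ISS margin and the best estimate \eqref{eq:iss}. Let $\cT_N(x)$ be the set of noise-free trajectories $y=(y_0,\dots,y_{N-1})$ with $x_0=x$ and $x_{t+1}=Fy_t$. Such a trajectory has terminal state $x_N=Fy_{N-1}$. Let $\cT_\infty(x)$ be the set of infinite square-summable trajectories from $x$. The cost and the energy of a trajectory are
\[
q(y)\triangleq\sum_ty_t^\top My_t,\qquad w_\omega(y)\triangleq\sum_t|W_\omega y_t|^2 .
\]
Define
\begin{equation}\label{eq:d}
d_\omega\triangleq\sup\{\delta\in\Rset:\ q(y)\ge\delta\,w_\omega(y)\text{ for all }1\le N<\infty\text{ and }y\in\cT_N(0)\}.
\end{equation}
Since $B\ne0$, we have $d_\omega<\infty$. When $\omega$ is fixed, we write $W$, $w$ and $d$.

\begin{assum}\label{as}
$(A,B)$ is stabilizable and $d_0>0$.
\end{assum}

We will see that this assumption is necessary, and that for a standard cost it means stabilizability and detectability. It has the following classical consequences.

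\begin{prop}\label{prop:dare}
We have $d_0>0$ if and only if $d_1>0$. Under Assumption~\ref{as}, the formula $x^\top P^*x=\min_{y\in\cT_\infty(x)}q(y)$ defines a solution of $P^*=\cH(\cQ(P^*))$ with $R_*\triangleq[\cQ(P^*)]_{uu}\succ0$. The greedy gain $K^*$ of $\cQ(P^*)$ generates the minimizing trajectory, and $A_*\triangleq A-BK^*$ is Schur stable. Every $y\in\cT_N(x)$ satisfies
\begin{equation}\label{eq:square}
q(y)+x_N^\top P^*x_N=x^\top P^*x+\sum_{t<N}|u_t+K^*x_t|_{R_*}^2 .
\end{equation}
\end{prop}

\subsection{Main Contributions}\

\noindent\textbf{Result 1}: Inexact VI is small-disturbance ISS if and only if Assumption~\ref{as} holds, and its margin is then exactly $d_\omega$ (Theorem~\ref{thm:margin}). We find the least gain at every level below the margin (Theorem~\ref{thm:gain}).

\noindent\textbf{Result 2}: Runs that remain positive semidefinite tolerate bounded errors of any size (Proposition~\ref{prop:nonneg}). Their exact margin for relative errors depends only on $(A,B)$ (Theorem~\ref{thm:rel}).

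\noindent\textbf{Result 3}: Clipped least-squares VI has estimation error $O(T^{-1/2})$ and excess cost $O(T^{-1})$. The required sample size does not depend on $\hat P_0$, and no excitation hypothesis is needed (Theorem~\ref{thm:data}).

\section{Clipped Least-Squares VI}\label{sec:alg}
We use the sampling scheme and the estimator of \cite[Section~3]{CJKM}. Fix any gain $K_c$, a covariance $\Sigma_\eta\succ0$, and a reset bound $b>0$. From $x_0=0$, generate
\begin{equation}\label{eq:data}
u_t=-K_cx_t+\eta_t,\qquad X_{t+1}=Fy_t+C\nu_{t+1},\qquad x_{t+1}=X_{t+1}\mathbf 1_{\{|X_{t+1}|_\infty\le b\}},
\end{equation}
where the $\eta_t\sim\mathcal N(0,\Sigma_\eta)$ are independent of each other and of the $\nu_t$.\footnote{The reset rule displayed in \cite{CJKM} tests $X_t$, while the analysis there takes $x_t$ to be confined to the box. We use the rule that has this property.} The learner observes $y_t$, $X_{t+1}$ and the value $y_t^\top My_t$ for $t<T$. Put
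\[
z_t=(\svec(y_ty_t^\top),1),\qquad\alpha_t=|z_t|_\infty,\qquad\phi_t=z_t/\alpha_t,\qquad\Theta_T=\frac1T\sum_{t<T}\phi_t\phi_t^\top .
\]
With $\dagger$ denoting the pseudoinverse, the estimated Hamiltonian $\hat\cQ$ is given by
\begin{equation}\label{eq:ls}
\begin{pmatrix}\svec\hat\cQ(P)\\ \hat\mu(P)\end{pmatrix}
=\Theta_T^\dagger\,\frac1T\sum_{t<T}\frac{\phi_t}{\alpha_t}\bigl(y_t^\top My_t+X_{t+1}^\top PX_{t+1}\bigr).
\end{equation}
The R-LSVI algorithm of \cite{CJKM} takes $\hat Q_i=\hat\cQ(\hat P_i)$ and $\hat P_{i+1}=\cH(\hat Q_i)$. We analyze this algorithm and the following variant, which costs one eigendecomposition per step and also uses only the data.

\begin{prd}[Clipped R-LSVI]\label{prd:clip}
Given $\hat P_0\in\Sset^n_+$, set
\[
\hat Q_i=\hat\cQ(0)+[\hat\cQ(\hat P_i)-\hat\cQ(0)]_+,\qquad\hat P_{i+1}=\cH(\hat Q_i).
\]
\end{prd}

Clipping at most doubles an error:
\begin{equation}\label{eq:clip}
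\norm{[Y+\Delta]_+-Y}\le2\norm\Delta\qquad\text{for }Y\succeq0\text{ and symmetric }\Delta.
\end{equation}
Indeed, all eigenvalues of $Y+\Delta$ are at least $-\norm\Delta$.

\section{Convergence Analysis}\label{sec:analysis}
The results of this section are proved in Appendices~\ref{app:vi} and~\ref{app:data}.

\subsection{The Exact Margin of Inexact VI}

\begin{thm}[Exact ISS Margin]\label{thm:margin}
Fix $\omega\in\{0,1\}$. Inexact VI is small-disturbance ISS if and only if Assumption~\ref{as} holds. In that case its ISS margin on $\Sset^n_+$ equals $d=d_\omega$, and the following hold.
\begin{enumerate}[(i)]
\item If $\hat P_0\succeq0$ and $\norm D_\infty\le\delta<d$, then the run is well posed and
\begin{equation}\label{eq:main}
\norm{\hat P_i-P^*}\le c_1\norm{A_*^i}^2\norm{\hat P_0-P^*}+c_2\sum_{k<i}\norm{A_*^{i-1-k}}^2\norm{D_k}
\end{equation}
for all $i\ge0$, where
\[
c_1=1+\frac{2d}{d-\delta}\,\frac{\norm F^2\norm{P^*}}{d_1},\qquad
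c_2=\frac{d+\delta}{d-\delta}\bigl(1+\omega\norm{K^*}^2\bigr).
\]
\item If $\delta>d$, then some run with $\hat P_0=0$ and $\norm D_\infty<\delta$ reaches a singular pivot. Suppose also that $\omega=1$ or $A\ne BR^{-1}[M]_{ux}$. Then there is a fixed $N$ such that $\hat P_N$ is unbounded over the runs with $\hat P_0=0$ and $\norm D_\infty<\delta$ whose first $N$ pivots are positive definite.
\end{enumerate}
\end{thm}

By part (ii), the margin would be the same if pivots were only required to be invertible. For a standard cost, the additional condition in (ii) excludes only value errors with $A=0$. Estimate \eqref{eq:main} has the nominal decay rate throughout the range $\delta<d$. It gives $\hat P_i\to P^*$ whenever, in addition, $D_i\to0$. The factors $\norm{A_*^j}^2$ and the order $(d-\delta)^{-1}$ of $c_2$ cannot be improved in general; see Remark~\ref{rem:kernel} and Section~\ref{sec:endpoint}.

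The margin is computable, and it can be compared precisely with the threshold of \cite{CJKM}.

\begin{prop}\label{prop:compute}
Let $(A,B)$ be stabilizable.
\begin{enumerate}[(i)]
\item If $d>0$, then $d$ is the value of the semidefinite program
\begin{equation}\label{eq:sdp}
\sup\{\delta:\ \cQ(X)-\diag(X,0)\succeq\delta W\text{ for some }X\preceq0\}.
\end{equation}
\item For a standard cost, $d_0>0$ if and only if $(A,S)$ is detectable. Moreover, $d_0\ge\lambda_{\min}(S)$, and the inequality is strict if and only if $(A,S-\lambda_{\min}(S)I_n)$ is detectable.
\end{enumerate}
\end{prop}

We turn to the gain. For $0\le\delta<d$, the cost $M-\delta W$ has margin $d-\delta>0$ and a positive definite $uu$-block. Let $P^*_\delta$ and $A_\delta$ be the solution and the closed-loop matrix given by Proposition~\ref{prop:dare} for this cost.

\begin{thm}[Optimal Gain]\label{thm:gain}
Let Assumption~\ref{as} hold, let $0\le\delta<d$, and put $\gamma^*(\delta)\triangleq\norm{P^*-P^*_\delta}$. There is a constant $c_\delta$ such that all runs with $\hat P_0\succeq0$ and $\norm D_\infty\le\delta$ satisfy
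\[
\norm{\hat P_i-P^*}\le\max\{\norm{A_*^i}^2,\,c_\delta\norm{A_\delta^i}^2\}\norm{\hat P_0-P^*}+\gamma^*(\delta),\qquad i\ge0.
\]
If $D_i\equiv-\delta W$, then $\norm{\hat P_i-P^*}\to\gamma^*(\delta)$ for every $\hat P_0\succeq0$. Hence every gain in \eqref{eq:iss} valid at level $\delta$ has $\gamma(\delta)\ge\gamma^*(\delta)$.
\end{thm}

The next proposition decides when one estimate serves all the way up to the margin.

\begin{prop}\label{prop:endpoint}
Under Assumption~\ref{as}, a single pair $(\beta,\gamma)$ gives \eqref{eq:iss} for all $\hat P_0\succeq0$ and all $\norm D_\infty<d$ if and only if, for some $c$,
\begin{equation}\label{eq:below}
q(y)-d\,w(y)\ge-c|x|^2\qquad\text{for all }N<\infty,\ x\in\Rset^n,\ y\in\cT_N(x).
\end{equation}
In that case $\gamma$ can be taken linear. Condition \eqref{eq:below} holds if $(A,B)$ is controllable.
\end{prop}

Because Theorem~\ref{thm:margin} allows general costs, it also gives the margin for each individual initial matrix. For $Z\succeq0$, define $d(Z)$ by \eqref{eq:d} with $q(y)+x_N^\top Zx_N$ in place of $q(y)$.

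\begin{cor}\label{cor:warm}
Under Assumption~\ref{as}, the ISS margins on $\{Z\}$ and on $\{P:P\succeq Z\}$ both equal $d(Z)$. For value errors,
\[
d_0\le d(Z)\le\norm{(zI_n-A_*)^{-1}BR_*^{-1/2}}_{H_\infty}^{-2},
\]
and the upper bound is attained whenever $Z\succeq P^*$.
\end{cor}

\subsection{Nonnegative Runs and Relative Errors}
Call a run \emph{nonnegative} if it is well posed and $\hat P_i\succeq0$ for all $i$.

\begin{prop}\label{prop:nonneg}
Under Assumption~\ref{as}, there is a constant $c$ such that every nonnegative run, whatever the size of its errors, satisfies
\begin{equation}\label{eq:conv}
\norm{\hat P_i-P^*}\le c\Bigl(\norm{A_*^i}^2\norm{\hat P_0-P^*}+\sum_{k<i}\norm{A_*^{i-1-k}}^2\norm{D_k}\Bigr).
\end{equation}
\end{prop}

For example, if $M\succeq0$, then by \eqref{eq:clip} the iteration $\hat P_{i+1}=[\cH(\cQ(\hat P_i))+\Delta_i]_+$ is ISS with a linear gain for all bounded errors.

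Errors caused by estimation are not bounded in advance, since they grow with $\norm{\hat P_i}$. We say that a run has \emph{relative error} $\eps$ if $\norm{D_i}\le\eps\norm{\hat P_i}$ for all $i$. Let $P^\circ$ be the solution in Proposition~\ref{prop:dare} for the cost $I_l$, and put
\[
\eps^*\triangleq1/\norm{P^\circ}.
\]

\begin{thm}[Exact Margin for Relative Errors]\label{thm:rel}
Let Assumption~\ref{as} hold, with $M\succeq0$ and $\omega=1$.
\begin{enumerate}[(i)]
\item For each $\bar\eps\in(0,\eps^*)$ there are $c>0$ and $\theta\in(0,1)$ such that every nonnegative run with relative error $\eps\le\bar\eps$ satisfies
\begin{equation}\label{eq:rel}
\norm{\hat P_i-P^*}\le c\,\theta^i\norm{\hat P_0-P^*}+c\,\eps,\qquad i\ge0.
\end{equation}
\item If $\eps\ge\eps^*$ and $s>0$, the run with $\hat P_0=sP^\circ$ and $D_i=\eps\norm{\hat P_i}I_l$ is nonnegative and satisfies $\hat P_i\succeq s(1+\eps-\eps^*)^iP^\circ$. Thus no bound on $\limsup_i\norm{\hat P_i}$ holds uniformly in $\hat P_0$.
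\item For each $\theta\in(\rho(A_*)^2,1)$ there are $c,\bar\eps>0$ with the following property. A run from $\hat P_0\succeq0$ with relative error $\eps$ is well posed and satisfies \eqref{eq:rel} if $\eps(1+\norm{\hat P_0})\le\bar\eps$, or if it is nonnegative and $\eps\le\bar\eps$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that step $i$ uses a model $\hat F_i$ with $\norm{\hat F_i-F}\le\eta$, so that $\hat Q_i=M+\hat F_i^\top\hat P_i\hat F_i$. From any $\hat P_0\succeq0$, this run is nonnegative and has relative error $\eta(2\norm F+\eta)$. Part (i) therefore gives a global counterpart of the local result \cite[Theorem~6]{SWI}, under the explicit condition $\eta(2\norm F+\eta)<\eps^*$.
\end{rem}

\subsection{Convergence of Least-Squares VI}
Let $\cV$ be the reachable subspace of the pair $(A,[B\ \ C])$, and let $\Pi$ be the orthogonal projector onto $\cV$. The data \eqref{eq:data} never leave $\cV$. If $\cV\ne\Rset^n$, then $P^*$ cannot be identified, since adding $I_n-\Pi$ to $S$ changes $P^*$ and leaves the data unchanged. The optimal cost can still be attained.

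\begin{thm}[Finite-Sample Convergence]\label{thm:data}
Let the cost be standard, with $(A,B)$ stabilizable and $(A,S)$ detectable. Fix $\theta\in(\rho(A_*)^2,1)$. There is a constant $c$, depending only on $\theta$ and $(A,B,C,M,K_c,\Sigma_\eta,b)$, with the following property. Let $\zeta\in(0,1)$ and $T\ge c\log(2/\zeta)$, and put
\[
\eps_T=\sqrt{\log(2/\zeta)/T},\qquad r_i=\theta^i\norm{\hat P_0-P^*}+\eps_T .
\]
With probability at least $1-\zeta$, simultaneously for all $\hat P_0\succeq0$ and $i\ge1$:
\begin{enumerate}[(i)]
\item Procedure~\ref{prd:clip} is well posed and $\norm{\hat P_i-\Pi P^*\Pi}\le c\,r_i$.
\item If $r_i\le1/c$, then $\hat K_i$ is stabilizing and $J(\hat K_i)-J(K^*)\le c\,r_i^2$.
\item Both conclusions hold for unclipped R-LSVI if $\norm{\hat P_0}\le1/(c\,\eps_T)$.
\end{enumerate}
\end{thm}

The excitation assumption of \cite{CJKM} forces $\Pi=I_n$. Taking $\zeta=T^{-2}$ and applying the Borel--Cantelli lemma, we recover the consistency of R-LSVI proved there, now with the almost sure rate $O(\sqrt{\log T/T})$.

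\begin{rem}
The order $\sqrt T$ of the restriction in (iii) cannot be improved. Take $n=2$, $m=1$, $A=0$, $B=(1,0)^\top$, $C=(0,1)^\top$, $K_c=0$ and $\hat P_0=sCC^\top$. When $\Theta_T$ is invertible, the first pivot of R-LSVI is $R+s\chi_T$, where $\chi_T$ is the $uu$-coordinate of
\[
\Theta_T^{-1}\frac1T\sum_{t<T}\frac{\phi_t}{\alpha_t}(\nu_{t+1}^2-1).
\]
For $t\ge1$ the summands are stationary, $1$-dependent, centered and uncorrelated, with nonsingular covariance. Also, $\Theta_T$ has a nonsingular limit. Hence $\sqrt T\chi_T$ has a nondegenerate centered normal limit. With probability tending to $1/2$, the pivot vanishes at $s=R/|\chi_T|$, which is of order $\sqrt T$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Isotropic State Weights}
Let $M=\diag(sI_n,R)$ with $s\ge0$, and let $(A,B)$ be stabilizable. If $\rho(A)\ge1$, then $d_0=s$ by Proposition~\ref{prop:compute}(ii). If $\rho(A)<1$, then \eqref{eq:d} gives
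\[
d_0=s+\norm{(zI_n-A)^{-1}BR^{-1/2}}_{H_\infty}^{-2}.
\]
For instance, $d_0=s+R/4$ for the scalar system $A=1/2$, $B=1$. The ratio $d_0/\lambda_{\min}(S)$ is therefore unbounded.

The data center benchmark of \cite[Section~5]{CJKM} has $S=B=I_3$ and a symmetric $A$ of norm $a=1.01+0.01\sqrt2$. Here $d_0=1$, so the threshold of \cite{CJKM} is exact for that system. Diagonalizing $A$ gives $\eps^*=2/(a^2+\sqrt{a^4+4})\approx0.605$.

\subsection{Behavior at the Margin}\label{sec:endpoint}
Let $A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $B=(1,0)^\top$, $M=I_3$ and $\omega=0$. Trajectories from the origin satisfy $x_{t+1}=(u_t,0)$, so $d_0=2$. For $0\le\delta<2$,
\[
P^*_\delta=\diag\Bigl(1-\delta,\ 1-\delta+\frac{1-\delta}{2-\delta}\Bigr),\qquad
\gamma^*(\delta)=\delta+\frac{\delta}{2(2-\delta)}.
\]
The optimal gain grows like $(d-\delta)^{-1}$. In particular, \eqref{eq:below} can fail without controllability.

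\subsection{Dynamic Portfolio Allocation}
In the model of \cite[Section~6]{CJKM}, the state consists of holdings, signals and returns. The natural state weight is indefinite, and two artificial diagonal blocks are added there to make it positive definite. Along noise-free trajectories from the origin, the signals and returns vanish. The holdings follow a system with $A=B=I$ and state weight $\gamma\Sigma$, where $\gamma$ is the risk aversion and $\Sigma$ is the return covariance. Proposition~\ref{prop:compute}(ii), applied to this subsystem, gives $d_0=\gamma\lambda_{\min}(\Sigma)$, whatever the added blocks are. Theorem~\ref{thm:margin} thus applies directly to the indefinite weight.

\section{Conclusions}\label{sec:concl}
The robustness of VI to additive errors is governed exactly by the ratio \eqref{eq:d}, and the optimal gain is obtained from one additional Riccati equation. For nonnegative runs, robustness to relative errors is governed exactly by $\norm{P^\circ}$. These facts yield a finite-sample guarantee for clipped least-squares VI that is uniform over initial matrices and needs no excitation hypothesis. The constant in that guarantee comes from a compactness argument, and we have not determined its dependence on the dimension.

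\appendix

\section{Auxiliary Results}
For given $\hat P_0$ and $(D_i)$, define on trajectories of length $N$
\[
\Phi_N(y)\triangleq\sum_{t<N}y_t^\top(M+D_{N-1-t})y_t+x_N^\top\hat P_0x_N .
\]

\begin{lem}\label{lem:var}
The first $N$ pivots are positive definite if and only if $\Phi_N$ is positive definite on $\cT_N(0)$. In that case $x^\top\hat P_Nx=\min_{y\in\cT_N(x)}\Phi_N(y)$. Consequently, increasing $\hat P_0$ or the $D_i$ in the semidefinite order preserves well-posedness and increases every iterate.
\end{lem}

\begin{proof}
We use induction on $N$. For $N=1$ we have $\Phi_1(y)=y_0^\top\hat Q_0y_0$, and the claims are clear. If $\Phi_N$ is positive definite on $\cT_N(0)$, taking $u_0=0$ shows that $\Phi_{N-1}$ is positive definite on $\cT_{N-1}(0)$. Under either condition, therefore, the first $N-1$ pivots are positive definite. Completing squares backward in time gives
\[
\Phi_N(y)=y_0^\top\hat Q_{N-1}y_0+\sum_{t=1}^{N-1}|u_t+\hat K_{N-1-t}x_t|^2_{[\hat Q_{N-1-t}]_{uu}}.
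\]
The vector $u_0$ and the vectors inside the squares can be chosen freely. All claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dare}}
If $d_1>0$, then $d_0\ge d_1$ because $w_1\ge w_0$. Suppose $d_0>0$. Since $R\succ0$, we have $M+cW_0\succ0$ for large $c$. On $\cT_N(0)$,
\[
\lambda_{\min}(M+cW_0)\,w_1\le q+cw_0\le(1+c/d_0)\,q ,
\]
so $d_1>0$.

Now let Assumption~\ref{as} hold. The form $q$ is bounded on $\ell^2$. By truncation, $q\ge d_1w_1$ on the closed subspace $\cT_\infty(0)$. A stabilizing feedback gives an element of $\cT_\infty(x)$ that is linear in $x$, and $\cT_\infty(x)$ is the translate of $\cT_\infty(0)$ by this element. Hence $q$ has a unique minimizer on $\cT_\infty(x)$, which is linear in $x$. The minimum is a quadratic form $x^\top P^*x$.

If $y_0$ is prescribed, the minimum of $q$ is $y_0^\top\cQ(P^*)y_0$. Taking $x_0=0$ gives $R_*\succeq d_1I_m$. Minimizing over $u_0$ gives the Riccati equation and $u_0=-K^*x_0$. The tail of a minimizer is a minimizer, so $x_t=A_*^tx$. This sequence is square summable for every $x$, whence $\rho(A_*)<1$. Finally, \eqref{eq:square} is the sum over $t$ of the identities $y_t^\top\cQ(P^*)y_t=x_t^\top P^*x_t+|u_t+K^*x_t|_{R_*}^2$. \qed

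\section{Inexact VI}\label{app:vi}
Under Assumption~\ref{as}, we abbreviate
\[
E=\hat P_0-P^*,\quad r=\norm E,\quad p=\norm{P^*},\quad a_j=\norm{A_*^j}^2,\quad \Lambda_N=\sum_{k<N}a_{N-1-k}\norm{D_k}.
\]

\subsection{Proof of Theorem~\ref{thm:margin}}
\emph{Step 1: an exact expansion.} Let Assumption~\ref{as} hold. Fix $N\ge1$ and a unit vector $x$. Let $\bar y\in\cT_N(x)$ be generated by $u=-K^*x$, so that $\bar x_N=A_*^Nx$. Each element of $\cT_N(x)$ is $\bar y+y$ with $y\in\cT_N(0)$. Applying \eqref{eq:square} to $\bar y+y$ and to $y$ gives
\[
q(\bar y+y)+(\bar x_N+x_N)^\top P^*(\bar x_N+x_N)=x^\top P^*x+q(y)+x_N^\top P^*x_N.
\]
Therefore
\begin{equation}\label{eq:expand}
\begin{split}
\Phi_N(\bar y+y)-x^\top P^*x={}&\bar x_N^\top E\bar x_N+\sum_{t<N}\bar y_t^\top D_{N-1-t}\bar y_t\\
&+2\Bigl(\bar x_N^\top Ex_N+\sum_{t<N}\bar y_t^\top D_{N-1-t}y_t\Bigr)+\Phi_N(y).
\end{split}
\end{equation}
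Put $\kappa=1+\omega\norm{K^*}^2$ and $\sigma=\sum_{t<N}\norm{D_{N-1-t}}\,|W\bar y_t|^2$. Then $\sigma\le\kappa\Lambda_N$. By Lemma~\ref{lem:var} and the choice $y=0$, every well-posed run satisfies
\begin{equation}\label{eq:upper}
x^\top(\hat P_N-P^*)x\le a_Nr+\sigma\le a_Nr+\kappa\Lambda_N .
\end{equation}

\emph{Step 2: proof of (i).} Put $\vartheta=\delta/d<1$ and $h=\norm F^2/d_1$. For $y\in\cT_N(0)$, the condition $\hat P_0\succeq0$ gives
\[
\Phi_N(y)\ge q(y)-\delta w(y)\ge(1-\vartheta)q(y).
\]
Since $q\ge d_1w_1$, the run is well posed by Lemma~\ref{lem:var}. Also $|x_N|^2\le\norm F^2w_1(y)\le hq(y)$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_{t<N}\bar y_t^\top D_{N-1-t}y_t\Bigr|\le\sqrt{\sigma\delta w(y)}\le\sqrt{\vartheta\sigma q(y)}.
\]
Hence the second line of \eqref{eq:expand} is at least
\begin{equation}\label{eq:remainder}
(1-\vartheta)q(y)-2\bigl(r\sqrt{ha_N}+\sqrt{\vartheta\sigma}\bigr)\sqrt{q(y)}\ \ge\ -\frac{2hr^2a_N+2\vartheta\sigma}{1-\vartheta}.
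\end{equation}
It follows that
\[
x^\top(\hat P_N-P^*)x\ge-\Bigl(1+\frac{2hr}{1-\vartheta}\Bigr)a_Nr-\frac{1+\vartheta}{1-\vartheta}\,\kappa\Lambda_N.
\]
By Lemma~\ref{lem:var}, the run dominates the run from $0$ with the same errors, whose initial distance from $P^*$ is $p$. We may thus replace $r$ by $\min\{r,p\}$, which gives
\begin{equation}\label{eq:lower}
\hat P_N-P^*\succeq-\bigl(c_1a_N\min\{r,p\}+c_2\Lambda_N\bigr)I_n .
\end{equation}
This also holds for $N=0$. Together, \eqref{eq:upper} and \eqref{eq:lower} prove \eqref{eq:main}. Since $a_j$ decays geometrically, inexact VI is ISS at every level below $d$.

\emph{Step 3: necessity.} Drop Assumption~\ref{as}, and suppose that inexact VI is ISS at a level $\delta>0$ on $\Sset^n_+$. The run from $0$ with $D_i\equiv-\delta W$ is well posed. By Lemma~\ref{lem:var}, $q\ge\delta w$ on every $\cT_N(0)$. Hence $d\ge\delta$, and $d_0>0$ by Proposition~\ref{prop:dare}.

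If $(A,B)$ were not stabilizable, there would be a complex vector $\xi\ne0$ with $A^\top\xi=\lambda\xi$, $B^\top\xi=0$ and $|\lambda|\ge1$. The nonzero matrix $Z=\operatorname{Re}(\xi\bar\xi^\top)\succeq0$ then satisfies $F^\top ZF=|\lambda|^2\diag(Z,0)$. The error-free runs from $Z$ and from $0$ differ by $|\lambda|^{2i}Z$ at step $i$, so they cannot have the same limit. This proves that Assumption~\ref{as} is necessary and that the margin is $d$.

\emph{Step 4: a singular pivot.} Let Assumption~\ref{as} hold and let $\delta>d$. Choose a horizon $L$ such that
\[
\tau\triangleq\sup\{s:\ q\ge sw\text{ on }\cT_L(0)\}\in[d,\delta).
\]
The space $\cT_L(0)$ is finite-dimensional and $q$ is positive definite on it. Thus $q-sw$ is positive definite there for $0\le s<\tau$, but not for $s=\tau$. Consider the run from $0$ with $D_i\equiv-\tau W$. By Lemma~\ref{lem:var}, there is a first index $k<L$ at which the pivot $U=[\hat Q_k]_{uu}$ is not positive definite. Letting $s\uparrow\tau$ shows that $U\succeq0$. Hence $Uv=0$ for some $v\ne0$.

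\emph{Step 5: unboundedness.} We claim that, after an arbitrarily small change of the errors that leaves the earlier pivots unchanged, some $v$ satisfies
\begin{equation}\label{eq:pole}
U\succeq0,\qquad Uv=0,\qquad[\hat Q_k]_{ux}^\top v\ne0.
\end{equation}
For $\omega=1$, it suffices to perturb the off-diagonal block of $D_k$.

Let $\omega=0$ and $\bar A\triangleq A-BR^{-1}[M]_{ux}\ne0$. The initial pivot is $R$, so $k\ge1$, and $P=\hat P_k$ can be perturbed freely through $\Delta_{k-1}$. Since $U=R+B^\top PB$, the matrix $B$ is injective on $\ker U$. Adding to $P$ a small positive multiple of the orthogonal projector onto $(Bv)^\perp$ therefore makes $\ker U=\Rset v$. Put $\xi=PBv$, so that $v=-R^{-1}B^\top\xi$. Choose $\xi'$ near $\xi$ with $\bar A^\top\xi'\ne0$, and set $v'=-R^{-1}B^\top\xi'$. With $g=Bv'\ne0$ and $e=\xi'-Pg$, define
\[
P'=P+\frac{eg^\top+ge^\top}{|g|^2}-\frac{(e^\top g)\,gg^\top}{|g|^4}.
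\]
Then $P'Bv'=\xi'$, and $P'\to P$ as $\xi'\to\xi$. The new pivot annihilates $v'$, and its other $m-1$ eigenvalues remain positive. Moreover, $[\cQ(P')]_{ux}^\top v'=\bar A^\top\xi'\ne0$. This proves \eqref{eq:pole}.

Now add $\eta I_l$ to $D_k$ if $\omega=1$, or $\eta I_n$ to $\Delta_{k-1}$ if $\omega=0$, where $\eta>0$ is small. The pivot becomes $U+\eta I_m$ or $U+\eta B^\top B$, which is positive definite. The errors remain smaller than $\delta$ because $\tau<\delta$. Let $Q$ denote $\hat Q_k$ at $\eta=0$, and choose $x$ with $v^\top[Q]_{ux}x\ne0$. Testing the minimum with $u=sv$ gives
\[
\limsup_{\eta\downarrow0}x^\top\hat P_{k+1}x\le x^\top[Q]_{xx}x+2s\,v^\top[Q]_{ux}x\qquad\text{for all }s\in\Rset.
\]
The left side is therefore $-\infty$, which proves (ii) with $N=k+1$. \qed

\begin{rem}\label{rem:kernel}
By \eqref{eq:remainder}, for fixed $N$, the quantity $x^\top(\hat P_N-P^*)x$ equals the first line on the right of \eqref{eq:expand} up to $O(r^2+\norm D_\infty^2)$. Let $M\succeq0$, so that $P^*\succeq0$. For $E=sI_n$ and $D=0$, we get $\norm{\hat P_N-P^*}/s\to a_N$ as $s\downarrow0$. For $E=0$ and a single error $D_k=sW$, the limit is at least $a_{N-1-k}$. Thus each coefficient in \eqref{eq:main} is optimal up to the factor $c_1$ or $c_2$.
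\end{rem}

\subsection{Proof of Proposition~\ref{prop:compute}}
(i) Let $(X,\delta)$ be feasible in \eqref{eq:sdp}. Summing along $y\in\cT_N(0)$ gives $q(y)+x_N^\top Xx_N\ge\delta w(y)$. Since $X\preceq0$, we obtain $\delta\le d$.

Conversely, let $0\le\delta<d$. After replacing $M$ by $M-\delta W$, it suffices to prove feasibility at $\delta=0$ under Assumption~\ref{as}. For $y\in\cT_N(0)$, put $v_t=u_t+K^*x_t$. By \eqref{eq:square}, there is $\lambda\in(0,1)$, independent of $N$ and $y$, with
\[
\sum_{t<N}|v_t|^2_{R_*}-x_N^\top P^*x_N=q(y)\ge d_1w_1(y)\ge\lambda\sum_{t<N}|v_t|^2_{R_*}.
\]
Take $v_t=R_*^{-1}B^\top(A_*^\top)^{N-1-t}\xi$ and let $N\to\infty$. With $G=\sum_{j\ge0}A_*^jBR_*^{-1}B^\top(A_*^\top)^j$, this yields $GP^*G\preceq(1-\lambda)G$. Hence $G^{1/2}P^*G^{1/2}\preceq(1-\lambda)I_n$.

Put $H=G+\eta\sum_{j\ge0}A_*^j(A_*^\top)^j\succ0$. For small $\eta>0$, continuity gives $H^{1/2}P^*H^{1/2}\prec I_n$, so $X\triangleq P^*-H^{-1}\prec0$. Since $H\succeq A_*HA_*^\top+BR_*^{-1}B^\top$, the matrix $H^{-1/2}[A_*H^{1/2}\ \ BR_*^{-1/2}]$ has norm at most one. For any $y=(x,u)$ and $v=u+K^*x$, we conclude that
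\[
y^\top\bigl(\cQ(X)-\diag(X,0)\bigr)y=|v|^2_{R_*}+|x|^2_{H^{-1}}-|A_*x+Bv|^2_{H^{-1}}\ge0 .
\]

(ii) If $(A,S)$ is detectable, choose $L$ with $\rho(A-LS^{1/2})<1$, and write
\[
x_{t+1}=(A-LS^{1/2})x_t+LS^{1/2}x_t+Bu_t.
\]
Young's convolution inequality gives $w_0\le cq$ on $\cT_N(0)$, uniformly in $N$. Thus $d_0>0$.

Conversely, let $d_0>0$, and let $A\xi=\lambda\xi$ and $S\xi=0$ with $\xi\ne0$. By induction, the error-free iterates from $0$ annihilate $\xi$. They converge to $P^*$ by Theorem~\ref{thm:margin}, so $P^*\xi=0$ and $K^*\xi=0$. Then $A_*\xi=\lambda\xi$, which forces $|\lambda|<1$. Hence $(A,S)$ is detectable.

Subtracting $\lambda_{\min}(S)I_n$ from $S$ lowers $d_0$ by exactly $\lambda_{\min}(S)$. The last assertion follows by applying the equivalence to this new standard cost. \qed

\subsection{Proof of Theorem~\ref{thm:gain}}
Let $\bar y\in\cT_\infty(x)$ be generated by $K^*$, with $|x|=1$. By Proposition~\ref{prop:dare},
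\[
x^\top P^*_\delta x\le q(\bar y)-\delta w(\bar y)=x^\top P^*x-\delta w(\bar y).
\]
Hence $P^*_\delta\preceq P^*$, and in \eqref{eq:upper} we have $\sigma\le\delta w(\bar y)\le\gamma^*(\delta)$. This gives $\hat P_N-P^*\preceq(a_Nr+\gamma^*(\delta))I_n$.

Let $(P_i^-)$ be the run from $\hat P_0$ with $D_i\equiv-\delta W$. By Lemma~\ref{lem:var}, $\hat P_N\succeq P_N^-$. This run is error-free VI for the cost $M-\delta W$, so it converges to $P^*_\delta$ by Theorem~\ref{thm:margin}. It remains to prove
\begin{equation}\label{eq:oneside}
P_N^--P^*_\delta\succeq-c_\delta r\norm{A_\delta^N}^2I_n .
\end{equation}
Let $R_\delta$ be the analogue of $R_*$ for this cost, and put $g=\norm{\sum_{j\ge0}A_\delta^jBR_\delta^{-1}B^\top(A_\delta^\top)^j}$. We have $\hat P_0-P^*_\delta\succeq-rI_n$. By Lemma~\ref{lem:var} and \eqref{eq:square},
\begin{align*}
x^\top(P_N^--P^*_\delta)x
&\ge\inf_v\Bigl\{\sum_{t<N}|v_t|^2_{R_\delta}-r\Bigl|A_\delta^Nx+\sum_{t<N}A_\delta^{N-1-t}Bv_t\Bigr|^2\Bigr\}\\
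&\ge\inf_v\,(1-2gr)\sum_{t<N}|v_t|^2_{R_\delta}-2r|A_\delta^Nx|^2 .
\end{align*}
If $2gr\le1$, this gives \eqref{eq:oneside} with constant $2$. If $2gr>1$, we use \eqref{eq:lower} for the cost $M-\delta W$. It gives $P_N^--P^*_\delta\succeq-c'\norm{A_\delta^N}^2I_n$, with $c'$ independent of $\hat P_0$ and $N$, and here $c'\le2gc'r$. Thus $c_\delta=2\max\{1,gc'\}$ works. \qed

\subsection{Proof of Proposition~\ref{prop:endpoint}}
Suppose that one pair $(\beta,\gamma)$ works. For $0\le\delta<d$, the runs from $0$ with $D_i\equiv-\delta W$ are bounded in norm by $c=p+\beta(p,0)+\gamma(d)$. Lemma~\ref{lem:var} gives $q-\delta w\ge-c|x|^2$ on $\cT_N(x)$. Letting $\delta\uparrow d$ proves \eqref{eq:below}.

Conversely, \eqref{eq:below} and Lemma~\ref{lem:var} give $\hat P_i\succeq-cI_n$ whenever $\hat P_0\succeq0$ and $\norm D_\infty<d$. If $\norm D_\infty\le d/2$, use \eqref{eq:main} with $\delta=d/2$. Otherwise, combine \eqref{eq:upper} with
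\[
\hat P_i-P^*\succeq-\frac{2(c+p)}{d}\norm D_\infty I_n .
\]
This proves \eqref{eq:iss} with a linear gain.

If $(A,B)$ is controllable, there is $y'\in\cT_n(0)$, linear in $x$, with terminal state $x$. Applying \eqref{eq:d} to $y'$ followed by $y\in\cT_N(x)$ gives $(q-dw)(y)\ge-(q-dw)(y')\ge-c|x|^2$. \qed

\subsection{Proof of Corollary~\ref{cor:warm}}
The sequence $\hat P_i-Z$ is a run for the cost $M_Z=\cQ(Z)-\diag(Z,0)$, with the same errors and pivots. On $\cT_N(0)$, the total cost for $M_Z$ is $q(y)+x_N^\top Zx_N$. Its margin \eqref{eq:d} is therefore $d(Z)\ge d>0$. Theorem~\ref{thm:margin}, applied to $M_Z$, proves the first assertion.

Let $\bar d$ be the infimum of $q/w$ over the elements of $\cT_\infty(0)$ with $w>0$. Truncating such an element and using $x_N\to0$ shows that $d(Z)\le\bar d$. If $Z\succeq P^*$, extend $y\in\cT_N(0)$ by the feedback $K^*$ to $y'\in\cT_\infty(0)$. Then $q(y)+x_N^\top Zx_N\ge q(y')\ge\bar d\,w(y)$, so $d(Z)=\bar d$. Finally, on $\cT_\infty(0)$ we have $q=\sum_t|v_t|^2_{R_*}$, where $x_{t+1}=A_*x_t+Bv_t$ and $v$ ranges over $\ell^2$. For $\omega=0$, this identifies $\bar d$ with the stated $H_\infty$ expression. \qed

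\subsection{Proof of Proposition~\ref{prop:nonneg}}
The upper bound is \eqref{eq:upper}. For the lower bound, fix $i$ and take $c_1,c_2$ for $\delta=d/2$. If $\norm{D_k}\le d/2$ for all $k<i$, use \eqref{eq:lower}. Otherwise, let $j<i$ be the last index with $\norm{D_j}>d/2$. Since $\hat P_{j+1}\succeq0$, we can apply \eqref{eq:lower} from time $j+1$ to obtain
\[
\hat P_i-P^*\succeq-\Bigl(c_1p\,a_{i-1-j}+c_2\sum_{j<k<i}a_{i-1-k}\norm{D_k}\Bigr)I_n.
\]
As $p\le2p\norm{D_j}/d$, estimate \eqref{eq:conv} holds with $c=\max\{c_1,c_2,2c_1p/d\}$. \qed

\subsection{Proof of Theorem~\ref{thm:rel}}
Let $K^\circ$ be the optimal gain for the cost $I_l$, and put $Y=I_n+(K^\circ)^\top K^\circ$. The Riccati equation gives
\[
(A-BK^\circ)^\top P^\circ(A-BK^\circ)=P^\circ-Y,\qquad\eps^*P^\circ\preceq I_n\preceq Y\preceq P^\circ .
\]

(i) Put $\mu=1-\eps^*+\bar\eps\in(0,1)$. Suppose $0\preceq\hat P_i\preceq s_iP^\circ$, which holds at $i=0$ with $s_0=\norm{\hat P_0}$. Then $\norm{D_i}\le s_i\bar\eps/\eps^*$. Testing the minimum with $u=-K^\circ x$ gives
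\[
\hat P_{i+1}\preceq s_i(P^\circ-Y)+\Bigl(\frac{\bar\eps}{\eps^*}s_i+\norm M\Bigr)Y\preceq(\mu s_i+\norm M)P^\circ .
\]
Hence $\norm{\hat P_k}\le c(\mu^kr+1)$ and $\norm{D_k}\le c\eps(\mu^kr+1)$. Substituting in \eqref{eq:conv} proves \eqref{eq:rel} for any $\theta<1$ larger than both $\mu$ and $\rho(A_*)^2$.

(ii) By induction $\hat Q_i\succeq M$, so the run is nonnegative. If $\hat P_i\succeq s_iP^\circ$ with $s_i>0$, then $\norm{\hat P_i}\ge s_i/\eps^*$, and
\[
\hat Q_i\succeq s_i(I_l+F^\top P^\circ F)+s_i(\eps/\eps^*-1)\diag(I_n,0).
\]
Minimizing over $u$ gives $\hat P_{i+1}\succeq s_iP^\circ+s_i(\eps/\eps^*-1)I_n\succeq s_i(1+\eps-\eps^*)P^\circ$.

(iii) Fix $\mu\in(\rho(A_*)^2,\theta)$ and put $e_i=\norm{\hat P_i-P^*}$. There is a constant $c_0$ such that, as long as \eqref{eq:conv} holds,
\[
e_i\le f_i\triangleq c_0\mu^ir+c_0\eps\sum_{k<i}\mu^{i-1-k}(p+e_k).
\]
Choose $\bar\eps\le(\theta-\mu)/c_0$. Then $f_{i+1}=\mu f_i+c_0\eps(p+e_i)\le\theta f_i+c_0\eps p$, and so
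\begin{equation}\label{eq:gron}
e_i\le c_0\theta^ir+\frac{c_0p}{1-\theta}\,\eps .
\end{equation}
For nonnegative runs, Proposition~\ref{prop:nonneg} completes the proof.

Now suppose $\eps(1+\norm{\hat P_0})\le\bar\eps$. Assume inductively that $\norm{D_k}\le d/2$ for $k<i$. By Theorem~\ref{thm:margin}, the first $i$ pivots are positive definite and \eqref{eq:conv} holds up to time $i$. Then \eqref{eq:gron} gives
\[
\norm{D_i}\le\eps(p+e_i)\le c\,\eps(1+\norm{\hat P_0})\le c\,\bar\eps .
\]
This is at most $d/2$ if $\bar\eps$ is small, which closes the induction. \qed

\section{Least-Squares VI}\label{app:data}

\subsection{Proof of Theorem~\ref{thm:data}}
Assumption~\ref{as} holds by Proposition~\ref{prop:compute}(ii).

\emph{Step 1: reduction to $\cV=\Rset^n$.} Let the columns of $V$ be an orthonormal basis of $\cV$, and put $\tilde V=\diag(V,I_m)$. The subspace $\cV$ contains the ranges of $B$ and $C$ and is invariant under $A-BK$ for every $K$. The restricted problem $(V^\top AV,V^\top B,V^\top C,\tilde V^\top M\tilde V)$ has the same margins \eqref{eq:d} and is stabilized by $K^*V$. Its Riccati solution is $V^\top P^*V$, its optimal gain is $K^*V$, and its closed-loop spectral radius is at most $\rho(A_*)$.

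Mark restricted quantities by a prime. The map $(\svec Y,s)\mapsto(\svec(\tilde VY\tilde V^\top),s)$ is a linear isometry $\mathcal I$ with $z_t=\mathcal Iz_t'$. Keeping the weights $\alpha_t$, we have $\Theta_T^\dagger=\mathcal I(\Theta_T')^\dagger\mathcal I^\top$. Thus $\hat\cQ(P)=\tilde V\hat\cQ'(V^\top PV)\tilde V^\top$. Clipping and Schur complements respect this embedding. For both algorithms, therefore,
\[
\hat P_0'=V^\top\hat P_0V,\qquad\hat P_i=V\hat P_i'V^\top\quad(i\ge1),\qquad\hat K_i=\hat K_i'V^\top .
\]
On $\Rset^n/\cV$, every $A-BK$ induces the same Schur stable map as $A_*$. Hence $\hat K_i$ is stabilizing whenever $\hat K_i'$ is, and the two gains then have the same average cost.

We may thus assume that $(A,[B\ \ C])$ is controllable. In the new coordinates the reset box becomes a compact neighborhood $\Omega$ of the origin. The weight $\alpha_t$ becomes a continuous function of $y_t$ that is bounded above and below by positive multiples of $1+|y_t|^2$. We use only these properties. In particular, $\phi_t$ is bounded.

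\emph{Step 2: excitation.} Let $\mathcal F_t=\sigma(\eta_s,\nu_{s+1}:s<t)$, and let $\mathbb P_x$ be the law of the chain \eqref{eq:data} started at $x\in\Omega$. We claim that, for some $\lambda>0$,
\begin{equation}\label{eq:pe}
\mathbb E_x\sum_{t=0}^{2n}\phi_t\phi_t^\top\succeq\lambda I\qquad\text{for all }x\in\Omega.
\end{equation}
The pair $(A-BK_c,[B\Sigma_\eta^{1/2}\ \ C])$ is controllable. Without resets, $x_n$ would therefore be Gaussian with a nonsingular covariance that does not depend on $x$. Consequently, the measure
\[
\pi_x=\mathbb P_x(x_n\in\cdot\,,\text{ no reset at times }1,\dots,n)
\]
has a density on $\Omega$ bounded by a constant $\bar f$. Write $m_x$ for its mass. We have $m_0>0$, since no reset occurs from the origin when the noises are small. The Markov property at the first reset gives
\[
\sum_{t=0}^{2n}\mathbb P_x(x_t\in\cdot)\ge\pi_x+(1-m_x)\pi_0 .
\]
The density of the right side lies in the set
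\[
\mathcal D=\Bigl\{f\in L^\infty(\Omega):\ 0\le f\le2\bar f,\ \int_\Omega f\ge m_0\Bigr\},
\]
which is weak-$*$ compact. Put $\Gamma(x)=\mathbb E_x[\phi_0\phi_0^\top]$. The map $f\mapsto\int_\Omega\Gamma(x)f(x)\,dx$ is weak-$*$ continuous. Its values on $\mathcal D$ are positive definite. Indeed, for $a\ne0$, the quantity $a^\top z_0$ is a nonzero polynomial in $y_0$, so it vanishes only on a Lebesgue null set, and $u_0$ has a positive density given $x_0$. Compactness now gives \eqref{eq:pe}.

Split the sum defining $\Theta_T$ into blocks of length $2n+1$, discarding an incomplete last block. Each block is bounded and has conditional mean at least $\lambda I$ given the past. The Azuma--Hoeffding inequality, applied to each entry, gives
\begin{equation}\label{eq:gram}
\mathbb P(\Theta_T\succeq c^{-1}I)\ge1-ce^{-T/c}.
\end{equation}

\emph{Step 3: the regression error.} Put $N_t=(X_{t+1}X_{t+1}^\top-Fy_ty_t^\top F^\top-CC^\top)/\alpha_t$. If $\Theta_T$ is invertible, then \eqref{eq:ls} reads
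\[
\begin{pmatrix}\svec\bigl(\hat\cQ(P)-\cQ(P)\bigr)\\ \hat\mu(P)-\Tr(C^\top PC)\end{pmatrix}
=\Theta_T^{-1}\frac1T\sum_{t<T}\phi_t\Tr(PN_t).
\]
Let $U_t$ be the product of a fixed entry of $\phi_t$ and a fixed entry of $N_t$. Given $\mathcal F_t$ and $\eta_t$, it is a centered polynomial of degree at most two in $\nu_{t+1}$. Its coefficients are uniformly bounded, because $(1+|y_t|)/\alpha_t$ is bounded. Hence $\mathbb E[e^{sU_t}\mid\mathcal F_t]\le e^{cs^2}$ for $|s|\le1/c$. Successive conditioning and Chernoff's bound give
\[
\mathbb P\Bigl(\Bigl|\frac1T\sum_{t<T}U_t\Bigr|>a\Bigr)\le2e^{-Ta^2/(4c)},\qquad0\le a\le2.
\]
Take a union bound over the finitely many entries and combine it with \eqref{eq:gram}. If $T\ge c\log(2/\zeta)$, then with probability at least $1-\zeta$,
\begin{equation}\label{eq:uniform}
\norm{\hat\cQ(P)-\cQ(P)}\le c\,\eps_T\norm P\qquad\text{for all }P\in\Sset^n .
\end{equation}

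\emph{Step 4: conclusion.} On the event \eqref{eq:uniform}, we have $\hat\cQ(0)=M$. Procedure~\ref{prd:clip} then has $\hat Q_i\succeq M$, so its run is nonnegative. By \eqref{eq:clip}, it has relative error $2c\,\eps_T$. Unclipped R-LSVI has relative error $c\,\eps_T$. If the constant in the theorem is large enough, Theorem~\ref{thm:rel}(iii) applies to the clipped algorithm for all $\hat P_0\succeq0$, and to the unclipped one under the stated restriction. This proves well-posedness and the bound on $\hat P_i$.

It follows that $\norm{\hat Q_i-\cQ(P^*)}\le cr_i$. The greedy gain is a smooth function near $\cQ(P^*)$, so $\norm{\hat K_i-K^*}\le cr_i$ when $r_i$ is small. For $K$ near $K^*$, the matrix $A_K=A-BK$ is Schur stable, and \eqref{eq:square} gives the usual identity
\[
P_K-P^*=\sum_{t\ge0}(A_K^t)^\top(K-K^*)^\top R_*(K-K^*)A_K^t .
\]
The right side is $O(\norm{K-K^*}^2)$ on a neighborhood of $K^*$. Hence $J(\hat K_i)-J(K^*)\le cr_i^2$. \qed

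\begin{thebibliography}{99}
\bibitem{BJ} T.~Bian and Z.-P.~Jiang. Continuous-time robust dynamic programming. \emph{SIAM J. Control Optim.}, 57(6):4150--4174, 2019.

\bibitem{BCD} P.~Bolzern, P.~Colaneri, and G.~De~Nicolao. $H_\infty$-differential Riccati equations: convergence properties and finite escape phenomena. \emph{IEEE Trans. Automat. Control}, 42(1):113--118, 1997.

\bibitem{CJKM} L.~Cui, Z.-P.~Jiang, P.~N.~Kolm, and G.~G.~Macqueron. A fully data-driven value iteration for stochastic LQR: convergence, robustness, and stability. arXiv:2505.02970, 2025.

\bibitem{DH} P.~Del~Moral and E.~Horton. A note on Riccati matrix difference equations. arXiv:2107.12918, 2021.

\bibitem{HH} W.~W.~Hager and L.~L.~Horowitz. Convergence and stability properties of the discrete Riccati operator equation and the associated optimal control and filtering problems. \emph{SIAM J. Control Optim.}, 14(2):295--312, 1976.

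\bibitem{HSK} B.~Hassibi, A.~H.~Sayed, and T.~Kailath. \emph{Indefinite-Quadratic Estimation and Control}. SIAM, 1999.

\bibitem{KTR} K.~Krauth, S.~Tu, and B.~Recht. Finite-time analysis of approximate policy iteration for the linear quadratic regulator. \emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem{LXK} J.~Lai, J.~Xiong, and Y.~Kang. Value iteration for stochastic LQR with convergence guarantees. \emph{IEEE Trans. Neural Netw. Learn. Syst.}, 2025.

\bibitem{MTR} H.~Mania, S.~Tu, and B.~Recht. Certainty equivalence is efficient for linear quadratic control. \emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem{NBS} R.~Newton, L.~Balzano, and P.~Seiler. A frequency domain approach to bounding Riccati equation perturbations. arXiv:2609.38515, 2026.

\bibitem{PJ} B.~Pang and Z.-P.~Jiang. Robust reinforcement learning: a case study in linear quadratic regulation. \emph{Proc. AAAI Conference on Artificial Intelligence}, 35(10):9303--9311, 2021.

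\bibitem{RSB} C.~Rodr\'iguez, V.~Sosa, and J.~Becerril. Inexact policy iteration for the undiscounted LQR: explicit constants, error floors, and a certified value-to-policy switching rule. arXiv:2612.16097, 2026.

\bibitem{SWI} B.~Song, C.~Wu, and A.~Iannelli. Convergence and robustness of value and policy iteration for the linear quadratic regulator. arXiv:2411.04548, 2024.

\bibitem{Son} E.~D.~Sontag. Smooth stabilization implies coprime factorization. \emph{IEEE Trans. Automat. Control}, 34(4):435--443, 1989.

\bibitem{Wil} J.~C.~Willems. Least squares stationary optimal control and the algebraic Riccati equation. \emph{IEEE Trans. Automat. Control}, 16(6):621--634, 1971.
\end{thebibliography}
\end{document}
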